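# Sharp Error Scaling for Subradiant States Prepared by Local Qubit Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two qubits that radiate into a common channel at a rate $\Gamma$ have a dark Bell state, which can be excited by addressing them individually. A resonant pulse of duration $T$ prepares it with an error proportional to $1/T$, and intrinsic decoherence at a rate $\gamma$ limits this error to order $(\gamma/\Gamma)^{1/2}$. Here we determine the best scaling that any local control can reach. The minimal error is of order $(\Gamma T)^{-2}+(\gamma/\Gamma)^{2/3}$ for reciprocal coupling and $(\Gamma T)^{-3}+(\gamma/\Gamma)^{3/4}$ for chiral coupling. We give protocols that attain these laws and prove matching lower bounds for drives of arbitrary strength and shape. The reciprocal bound extends to all $N$-qubit dark states at half filling.

---

The symmetry that keeps a collective state from radiating also hides it from the field that would excite it [1]. Filipp *et al.* overcame this for two transmons in a cavity by driving them through separate lines with a relative phase $\pi$, and found that the antisymmetric state escapes Purcell decay [2]. Local drives have since been used to control dark states in a waveguide [3]. Because such drives also reach bright states, they have to be slow. A pulse of duration $T$ leaves an error proportional to $1/T$ [4–7]. Balancing it against intrinsic decoherence gives an error of order $(\gamma/\Gamma)^{1/2}$.

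Alternatively, a continuous drive can stabilize an approximation of the dark Bell state [8–11]. The relaxation time then grows as the inverse error [9,12], an instance of a general trade-off for time-independent dynamics [13], and the square-root law reappears. The trade-off can be avoided with additional levels [14,15], feedback [16] or direct two-qubit control [12]. With local drives alone, Venkataraman *et al.* recently shortened the preparation by orders of magnitude by sweeping along the steady states [17]. As they point out, their method does not guarantee optimal control. To our knowledge, the best error allowed by local control has not been determined.

Here we determine it up to a constant factor. Our protocol first pumps the qubits into a dark state that deliberately differs from the target, and then removes the difference with a weak out-of-phase pulse. We prove that no local control scales better. For chiral coupling, the protocol provably outperforms every sweep of a fixed-phase symmetric drive.

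We consider the master equation

$$
\dot\rho=-i[H_d(t)+JL^\dagger L+H_\chi,\rho]+\Gamma\,\mathcal D[L]\rho+\mathcal N\rho ,\tag{1}
$$

where $L=\sigma_-^{(1)}+\sigma_-^{(2)}$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The chiral exchange and the intrinsic noise are

$$
H_\chi=i\chi\,\sigma_+^{(1)}\sigma_-^{(2)}+\text{h.c.},\qquad
\mathcal N=\sum_i\Big(\gamma_1\mathcal D[\sigma_-^{(i)}]+\frac{\gamma_\phi}{2}\mathcal D[\sigma_z^{(i)}]\Big).\tag{2}
$$

We write $\gamma=\gamma_1+\gamma_\phi$ and $\Lambda=\Gamma+2iJ$. Eliminating a cavity with coupling $g$, detuning $\Delta$ and linewidth $\kappa$ gives $\chi=0$ and $(J,\Gamma)=(\Delta,\kappa)\,g^2/(\Delta^2+\kappa^2/4)$. A unidirectional waveguide has $J=0$ and $|\chi|=\Gamma/2$ [8]. The control $H_d(t)$ is any piecewise continuous sum of single-qubit Hamiltonians, with no limit on its strength.

We use the basis $|G\rangle=|gg\rangle$, $|E\rangle=|ee\rangle$, $|B\rangle=(|ge\rangle+|eg\rangle)/\sqrt2$ and $|S\rangle=(|ge\rangle-|eg\rangle)/\sqrt2$, with projectors $P_G,P_E,P_B,P_S$. In this basis $L=\sqrt2(|G\rangle\langle B|+|B\rangle\langle E|)$ and $-iH_\chi=\chi(|B\rangle\langle S|-|S\rangle\langle B|)$.

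Let $\varepsilon_*$ be the infimum of the final error $1-\langle S|\rho|S\rangle$ over all protocols that start in $|G\rangle$ and last at most $T$. Our main result is that, for $\Gamma T\ge1$ and $\gamma\le\Gamma$,

$$
\varepsilon_*\asymp(\Gamma T)^{-k}+\Big(\frac\gamma\Gamma\Big)^{k/(k+1)},\qquad
k=\begin{cases}2,&\chi=0,\\ 3,&\chi\ne0.\end{cases}\tag{3}
$$

The symbol $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $J/\Gamma$ and $\chi/\Gamma$. For unrestricted $T$ and $\gamma\to0$ we obtain, up to factors $1+o(1)$,

$$
\begin{aligned}
3\cdot2^{-2/3}\le\ &\varepsilon_*\,\big(|\Lambda|/\gamma\big)^{2/3}\le3\sqrt2 &&(\chi=0),\\
(8/27)^{1/4}\le\ &\varepsilon_*\,\big(\Gamma\chi^2/\gamma^3\big)^{1/4}\le18^{1/4} &&(\chi\ne0).
\end{aligned}\tag{4}
$$

The upper and lower constants differ by less than a factor of three. Below, $J/\Gamma$ and $\chi/\Gamma$ are fixed, and rates inside order symbols are in units of $\Gamma$.

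We first construct the protocol. It uses an in-phase drive $\omega$, a real out-of-phase drive $u$ as in Ref. [2], and detunings $d_i$:

$$
-iH_d=\Big[\omega\big(|B\rangle\langle G|+|E\rangle\langle B|\big)+u\big(|S\rangle\langle G|-|E\rangle\langle S|\big)-\text{h.c.}\Big]-i\sum_i d_i\,\sigma_+^{(i)}\sigma_-^{(i)} .\tag{5}
$$

For the pumping step, set $u=0$ and $d_2=-d_1=d$. The state

$$
|\psi_\theta\rangle=\cos\theta\,|S\rangle+\sin\theta\,|G\rangle
$$

is annihilated by $L$ and by the total Hamiltonian $H$ if $\omega\sin\theta+(\chi-id)\cos\theta=0$. This is the dark state of Refs. [8,9]. We take $\theta$ small. For $\chi=0$ we choose $\omega=i(1+\sqrt2)^{1/2}|\Lambda|$ and $d=|\omega|\tan\theta$. For $\chi\ne0$ we choose $\omega=-\chi\cot\theta$ and $d=0$.

Let $Q=1-|\psi_\theta\rangle\langle\psi_\theta|$ and $|G'\rangle=\cos\theta|G\rangle-\sin\theta|S\rangle$. The generator $A=-iH-\Gamma L^\dagger L/2$ of the evolution without jumps and the jump operator satisfy

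$$
\begin{aligned}
A&=\Big[\frac{\omega}{\cos\theta}|B\rangle\langle G'|+\omega|E\rangle\langle B|-\text{h.c.}\Big]-\Lambda(P_B+P_E),\\
QL&=\sqrt2\big(\cos\theta\,|G'\rangle\langle B|+|B\rangle\langle E|\big),\qquad L^\dagger|\psi_\theta\rangle=\sqrt2\sin\theta\,|B\rangle .
\end{aligned}\tag{6}
$$

Without noise, the block $\rho_Q=Q\rho Q$ therefore obeys a closed equation,

$$
\dot\rho_Q=\mathcal M_\theta\rho_Q-\Gamma\sin^2\theta\,\{P_B,\rho_Q\},\qquad
\mathcal M_\theta=-i[H,\cdot\,]+\Gamma\mathcal D[QL].
$$

To extract a decay rate, we construct a Hermitian operator $Y=O(1)$ on this three-level space such that

$$
\mathcal M_\theta^\dagger Y+P_B=pQ+O(\theta),\qquad
p=\begin{cases}2^{-3/2},&\chi=0,\\ 1/3,&\chi\ne0.\end{cases}\tag{7}
$$

For $\chi=0$ we have $\mathcal M_\theta=\mathcal M_0+O(\theta^2)$, where

$$
\mathcal M_0\rho=\frac\Lambda2\big[(L-\alpha)\rho,L^\dagger\big]+\text{h.c.},\qquad\alpha=\sqrt2\,\omega/\Lambda,
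$$

acts on the triplet. It annihilates $\rho_0\propto(L-\alpha)^{-1}(L^\dagger-\alpha^*)^{-1}$ [18]. The populations of $E,B,G$ in $\rho_0$ are in the ratio $1:(1+w):(1+w+w^2)$ with $w=|\Lambda/\omega|^2=\sqrt2-1$. Hence $\langle B|\rho_0|B\rangle=2^{-3/2}$.

The support of any stationary state is invariant under $L$ and $A$, so it contains $G$, then $B$, then $E$. All stationary states thus have full rank, which implies that $\rho_0$ is the only one. The range of $\mathcal M_0^\dagger$ then consists of all operators with zero mean in $\rho_0$. It includes $pQ-P_B$, which gives Eq. (7).

For $\chi\ne0$ we have $\mathcal M_\theta=\omega[K,\cdot\,]+\mathcal M'+O(\theta)$. Here $K=|B\rangle\langle G'|+|E\rangle\langle B|-\text{h.c.}$, and $\mathcal M'$ is the undriven triplet generator with $G'$ in place of $G$. The spectrum of $K$ is nondegenerate, with eigenvectors

$$
|0\rangle=\frac{|G'\rangle+|E\rangle}{\sqrt2},\qquad
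|\pm\rangle=\frac{|B\rangle}{\sqrt2}\pm\frac i2\big(|G'\rangle-|E\rangle\big).
$$

For $Y_0=-|0\rangle\langle0|/(3\Gamma)$, the diagonal elements of $\mathcal M'^\dagger Y_0+P_B$ are $\frac13+0$ in $|0\rangle$ and $-\frac16+\frac12$ in $|\pm\rangle$. All equal $\frac13$. Choose $Y_1$ so that $[K,Y_1]$ equals the off-diagonal part. Then $Y=Y_0+Y_1/\omega$ satisfies Eq. (7), because $1/\omega=O(\theta)$.

Now let $q=\mathrm{Tr}\,Q\rho$ and $X=Q-2\Gamma\sin^2\theta\,Y$, so that $\langle X\rangle=[1+O(\theta^2)]\,q$. The noise removes population from $|S\rangle$ at the rate $\gamma$, and $\rho$ is within $O(\theta+\sqrt q)$ of $P_S$. Equation (7) therefore gives

$$
\frac{d\langle X\rangle}{dt}=-2p\Gamma\theta^2\,[1+O(\theta)]\,q+\gamma\,[1+O(\theta+\sqrt q)].
$$

For small $\theta$ it follows that

$$
q(t)\le2q(0)\,e^{-p\Gamma\theta^2t}+O(\gamma/\theta^2).\tag{8}
$$

In a stationary state, with $\theta\to0$ and $\gamma/\theta^2\to0$,

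$$
q=[1+o(1)]\frac{\gamma}{2p\Gamma\theta^2},\qquad\|Q\rho\,\psi_\theta\|=O(q).\tag{9}
$$

For the second estimate, note that $v=Q\rho\,\psi_\theta$ satisfies $Av=-\Gamma QL\rho_QL^\dagger\psi_\theta+O(\gamma)=O(\theta q+\gamma)$. Solving the three equations given by Eq. (6) for $v_B$, $v_E$ and $v_{G'}$, in this order, shows that $A^{-1}$ is bounded on the range of $Q$, uniformly in $\theta$.

The second step is a pulse that carries $\psi_\theta$ to $\psi_{\theta'}$, with $0\le\theta'<\theta$, in a time at most $\tau[1+O(\theta^2)]$. We show that without noise its error is $\varepsilon_p=O(\theta^{2k-2}/\tau)$ for $\Gamma\tau\ge1$. More precisely, for $\theta\to0$ and $\Gamma\tau\to\infty$,

$$
\varepsilon_p\le[1+o(1)]\times\begin{cases}2\Gamma\theta^2/(|\Lambda|^2\tau),&\chi=0,\\[2pt] \Gamma\theta^4/(8\chi^2\tau),&\chi\ne0.\end{cases}\tag{10}
$$

It suffices to follow the amplitudes $c_G,c_B,c_S,c_E$ of the trajectory without jumps, since jumps only add a positive operator to $\rho$.

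For $\chi=0$, apply only the constant drive $u=(\theta-\theta')/\tau$. Then

$$
\dot c_G=-uc_S,\qquad\dot c_S=u(c_G+c_E),\qquad\dot c_E=-uc_S-\Lambda c_E,
$$

and hence $|c_E|\le u/\Gamma$. The overlap $a$ with $\psi_{\theta-ut}$ obeys $\dot a=uc_E\cos(\theta-ut)$. Thus $|1-a|\le\theta^2/(\Gamma\tau)$ and $c_S=1+O(\theta^2)$. Integrating the equation for $c_E$ gives

$$
\int_0^\tau c_E\,dt=-\frac{u\tau}{\Lambda}\,\big[1+O(\theta^2+1/\tau)\big].
$$

The inequality $\varepsilon_p\le2\,\mathrm{Re}[1-a(\tau)]$ then yields Eq. (10).

For $\chi\ne0$ we may take $\chi>0$ by exchanging the qubits. Set $\beta=\theta^2/(4\chi\tau)$ and look for a real solution with $c_E=0$ and $c_B=-\beta c_S$. The detunings $d_1=-2J\beta/(1+\beta)$ and $d_2=2J\beta/(1-\beta)$ cancel the action of $JL^\dagger L$ on such a state. For real $\omega$ the remaining equations are

$$
\begin{aligned}
\dot c_G&=-\omega c_B-uc_S,&\dot c_S&=uc_G-\chi c_B,\\
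\dot c_B&=\omega c_G+\chi c_S-\Gamma c_B,&\dot c_E&=\omega c_B-uc_S .
\end{aligned}
$$

With $\mu=[\chi(1+\beta^2)+\Gamma\beta]/(1-\beta^2)$, they are solved exactly by

$$
\omega=-\mu\,\frac{c_S}{c_G},\qquad u=-\beta\omega,\qquad
\dot c_S=\beta(\mu+\chi)c_S,\qquad\frac{d\,c_G^2}{dt}=-4\beta\mu\,c_S^2 .\tag{11}
$$

Start from the normalized state with $c_G=\sin\theta$, and stop when $c_G/c_S=\max(\tan\theta',\beta)$. Since $\mu\ge\chi$ and $c_S^2\ge1-O(\theta^2)$, this takes at most $\tau[1+O(\theta^2)]$. The squared norm decreases at the rate $2\Gamma\beta^2c_S^2$.

The initial and normalized final states differ from $\psi_\theta$ and $\psi_{\theta'}$ by $O(\beta)$. The square root of the error is a seminorm of the input vector, so $\sqrt{\varepsilon_p}\le\sqrt{2\Gamma\beta^2\tau[1+O(\theta^2)]}+O(\beta)$. This is Eq. (10).

To combine the two steps, write the error after the noiseless pulse as $\mathrm{Tr}\,W\rho$, with $0\le W\le1$ and $\langle\psi_\theta|W|\psi_\theta\rangle=\varepsilon_p$. Then

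$$
\mathrm{Tr}\,W\rho\le\varepsilon_p+q+2\sqrt{\varepsilon_p}\,\|Q\rho\,\psi_\theta\|\le2(\varepsilon_p+q).\tag{12}
$$

By Duhamel's formula, noise during the pulse adds $-\int\mathrm{Tr}[F(t)\mathcal N\rho(t)]\,dt=O(\gamma\tau)$. Here $F(t)$ is the target projector propagated backward without noise.

For $\theta'=0$ and $\theta,q,\gamma\tau\to0$, this term is at most $\gamma\tau[1+o(1)]$. Indeed, $\rho(t)\to P_S$ and $\langle S|F(t)|S\rangle\to1$ uniformly, so $F$ is $P_S$ plus a positive triplet block, up to $o(1)$. The triplet block of $\mathcal NP_S$ is also positive, and $\langle S|\mathcal NP_S|S\rangle=-\gamma$.

The time average of the pumped state converges to a stationary state, and the final error is linear in $\rho$. Some finite pumping time therefore does as well as Eq. (9). The cross term in Eq. (12) is then negligible, and

$$
\varepsilon\le[1+o(1)]\Big(\frac{\gamma}{2p\Gamma\theta^2}+\varepsilon_p+\gamma\tau\Big).\tag{13}
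$$

Inserting Eq. (10) and choosing

$$
\begin{aligned}
\theta^6&=|\Lambda|^2\gamma/\Gamma^3,&\tau&=\sqrt2\,(|\Lambda|^2\gamma)^{-1/3}&&(\chi=0),\\
\theta^8&=9\chi^2\gamma/(2\Gamma^3),&\tau&=\theta^2\sqrt{\Gamma/(8\gamma\chi^2)}&&(\chi\ne0),
\end{aligned}
$$

gives the upper bounds in Eq. (4). The gain over a single pulse arises because the errors made while creating most of the entanglement are pumped away. Only the last small rotation remains uncorrected.

For limited time, we alternate the two steps along $\theta_j=2^{-j}\theta_0$, with $\theta_0$ a small constant. At stage $j$ we pump for a time $M/(\Gamma\theta_j^2)$ and then pulse with $\tau=1/(\Gamma\theta_j^2)$. By Eqs. (8) and (12), the errors $q_j$ after pumping obey

$$
q_{j+1}\le4e^{-pM}q_j+O(\theta_j^{2k}+\gamma/\theta_j^2).
$$

Fix $M$ so that $4e^{-pM}\le2^{-2k-1}$. Induction gives $q_j=O(\theta_j^{2k}+\gamma/\theta_j^2)$. A last pulse from $\theta_n$ to zero preserves this order, and the total duration is $O(\theta_n^{-2})$. Choosing $\theta_n^2$ to be a sufficiently large multiple of $\max[(\Gamma T)^{-1},(\gamma/\Gamma)^{1/(k+1)}]$ proves the upper bound in Eq. (3). If this choice exceeds $\theta_0^2$, the bound is trivial.

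We now turn to the lower bounds, for which $H_d(t)$ is arbitrary. Let $1-\delta>1/2$ be the largest eigenvalue of $\rho$ and $\psi$ its eigenvector. Then $\rho=(1-\delta)|\psi\rangle\langle\psi|+\eta$, with $\eta\ge0$, $\eta\psi=0$ and $\mathrm{Tr}\,\eta=\delta$. From here on $Q=1-|\psi\rangle\langle\psi|$, and we define

$$
m=\langle\psi|L|\psi\rangle,\qquad\tilde L=L-m,\qquad b=\|\tilde L\psi\|,\qquad b'=\|\tilde L^\dagger\psi\|.
$$

Replacing $L$ by $\tilde L$ in Eq. (1) changes only the single-qubit Hamiltonian, to $H_d'=H_d+O(|m|)$. First-order perturbation theory gives $\dot\delta=-\langle\psi|\dot\rho|\psi\rangle$ and $(1-\delta-\eta)\dot\psi=Q\dot\rho\,\psi$, in the gauge $\dot\psi\perp\psi$. Therefore

$$
\begin{aligned}
\dot\delta&\ge\Gamma\big[(1-\delta)b^2-\delta b'^2\big]+(1-\delta)V-O(\gamma\delta),\\
\dot\psi&=-Q\Big[iH_d'+iH_\chi+\frac\Lambda2\tilde L^\dagger\tilde L\Big]\psi+O\big(\delta(b+b')+\gamma\big).
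\end{aligned}\tag{14}
$$

Here $V$ is the sum of the variances in $\psi$ of the noise operators, weighted by their rates. The Hamiltonian terms in Eq. (14) are exact, so the remainders do not depend on the control.

We measure the missing entanglement by $y^2=1-|f|$, where $f=2c_Gc_E+c_S^2-c_B^2$ is formed from the amplitudes of $\psi$ and $|f|$ is the concurrence [19]. The largest squared overlap of $\psi$ with a maximally entangled state is $1-y^2/2$. Hence $y$ is Lipschitz in $\psi$ and is unaffected by $H_d'$. The Bloch vectors have length at most $\sqrt2\,y$, so $m=O(y)$ and $V=\gamma[1+O(y)]$. The triangle inequality gives $y\ge\big||c_G|-|c_E|\big|$.

Let $\ell^2=\|L\psi\|^2=2(|c_B|^2+|c_E|^2)$. From $m=\sqrt2(c_G^*c_B+c_B^*c_E)$ we get $|m|\le\ell(y+\sqrt2\,\ell)$. Together with $m=O(y)$, this implies $|m|=O(\ell\sqrt y)$. Since $b^2=\ell^2-|m|^2$, we find for small $y$

$$
\begin{aligned}
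&m=o(b),\qquad|c_B|,|c_E|\le[1+o(1)]\,b/\sqrt2,\\
&b'^2-b^2=2(|c_G|^2-|c_E|^2)\le2y^2+O(yb).
\end{aligned}\tag{15}
$$

Using $2\delta yb\le\sqrt\delta\,(b^2+\delta y^2)$, the first line of Eq. (14) becomes, for small $\delta$ and $y$,

$$
\dot\delta\ge[1-o(1)](\Gamma b^2+\gamma)-[2+o(1)]\,\Gamma y^2\delta .\tag{16}
$$

The state can thus be purified only at a rate set by its missing entanglement.

In the second line of Eq. (14), replacing $\tilde L^\dagger\tilde L$ by $L^\dagger L$ changes $\dot\psi$ by $o(b)$. The term $-\frac\Lambda2QL^\dagger L\psi$ contributes $\Lambda(\ell^2f-2c_Gc_E+2c_B^2)$ to $\dot f$. The chiral term contributes $-4\chi c_Sc_B$, apart from a phase rotation. Any remainder $r$ in $\dot\psi$ changes $y^2$ at a rate $O(y\|r\|)$. With $|c_G|\le y+|c_E|$ and Eq. (15), we obtain

$$
\Big|\frac{d\,y^2}{dt}\Big|\le[1+o(1)]\sqrt2\,\big(|\Lambda|y+2|\chi|\big)\,b+O(b^2+\delta y^2+\gamma y).\tag{17}
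$$

Increasing the entanglement therefore requires a nonzero $b$, which produces impurity through Eq. (16).

Suppose that a protocol ends at time $T$ with an error of at most $\varepsilon$, where $\varepsilon>0$ is small. Fix $h>0$, set $z=(1+h)\varepsilon$, and define

$$
\begin{aligned}
Z&=\delta+\lambda\sqrt{y^2+z},&\lambda^4&=64\Gamma^2z^3/(27|\Lambda|^2)&&(\chi=0),\\
Z&=\delta+\lambda y^2,&\lambda^3&=\Gamma^2z^2/(8\chi^2)&&(\chi\ne0).
\end{aligned}
$$

Whenever $Z\le z$, both $\delta$ and $y$ tend to zero with $z$, so Eqs. (16) and (17) apply. The last term of Eq. (17) contributes only $o(b^2)+o(\gamma)+O(z^2)$ to $\dot Z$. The other terms are bounded as follows.

- For $\chi=0$, we have $\Gamma b^2-\lambda|\Lambda|b/\sqrt2\ge-\lambda^2|\Lambda|^2/(8\Gamma)$ and $y^2\delta\le4z^3/(27\lambda^2)$.
- For $\chi\ne0$, we have $\Gamma b^2-2\sqrt2\,\lambda|\chi|b\ge-2\lambda^2\chi^2/\Gamma$ and $y^2\delta\le z^2/(4\lambda)$.

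Inserting the values of $\lambda$ gives, uniformly in the control,

$$
\dot Z\ge[1-o(1)]\,\gamma-[1+o(1)]\,R(z),\qquad
R(z)=\begin{cases}2|\Lambda|(z/3)^{3/2},&\chi=0,\\[2pt] \frac32(\Gamma\chi^2z^4)^{1/3},&\chi\ne0.\end{cases}\tag{18}
$$

At the end of the protocol, $\delta\le\varepsilon$ and $|\langle S|\psi\rangle|^2\ge1-2\varepsilon$. Hence $y^2\le4\varepsilon$ and $Z(T)\le[1+o(1)]\varepsilon$. Initially $y=1$ and $Z>z$. By continuity there is a final interval on which $Z\le z$ and over which $Z$ drops by at least $[h-o(1)]\varepsilon$. Equation (18) allows this only if

$$
\gamma\le[1+o(1)]\,R(z)\qquad\text{and}\qquad T\ge[h-o(1)]\,\varepsilon/R(z).\tag{19}
$$

Since $R(z)\propto z^{1+1/k}$, taking $h=1$ proves the lower bound in Eq. (3) for small errors. For errors above a fixed constant that bound is trivial. Letting $\varepsilon\to0$ and then $h\to0$ gives the lower bounds in Eq. (4).

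The same argument has two further consequences. Suppose that $x(\psi)\ge0$ is Lipschitz, vanishes on the target and is nonzero initially. Suppose also that, for small $\delta$ and $x$ and with positive constants $c$ and $C$,

$$
\dot\delta\ge c\,(b^2+\gamma)-Cx^2\delta,\qquad|\dot x|\le C\,(b+\delta x+\gamma).\tag{20}
$$

Then $Z=\delta+z^{3/4}x$ obeys $\dot Z\ge c\gamma/2-O(z^{3/2})$ whenever $Z\le z$. Taking $z=2\varepsilon$, the lower bound of Eq. (3) follows with $k=2$.

The first consequence is that an in-phase drive of fixed phase cannot reach the chiral law. Allow only such a drive $\omega(t)$ and opposite detunings $d(t)$, both with arbitrary time dependence. This class contains the symmetric-drive sweeps of Ref. [17]. These controls and $H_\chi$ all annihilate $|D\rangle=(|G\rangle+(\omega/\omega^*)|E\rangle)/\sqrt2$. For $x=|\langle D|\psi\rangle|$, Eq. (14) therefore gives $|\dot x|=O(b+|m|+\delta b'+\gamma)$.

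If $b$ exceeds a fixed constant, Eq. (20) is immediate. If $b$ and $x$ are both small, compactness places $\psi$ close to $S$, because $b=0$ requires $\psi\in\mathrm{span}(G,S)$. Then Eq. (15) and $|c_G|\le\sqrt2\,x+|c_E|$ give $m=O(b)$ and $b'=O(b+x)$, so Eq. (20) holds again. Every protocol in this class thus has an error at least of order $(\Gamma T)^{-2}+(\gamma/\Gamma)^{2/3}$, and for $\chi\ne0$ our protocol scales strictly better. For $\chi=0$ this argument does not exclude optimal sweeps.

More generally, consider $N$ qubits with $L=\sum_i\sigma_-^{(i)}$ and $\chi=0$. Let the target $\varphi$ be any pure state whose single-qubit reduced states are maximally mixed. This includes every dark state with $N/2$ excitations, since these states have total spin zero. Equation (14) is unchanged. Take $x=\min_U\|\psi-U\varphi\|$, where $U$ runs over products of single-qubit unitaries.

At $x=0$ we have $b'^2-b^2=-\sum_i\langle\sigma_z^{(i)}\rangle=0$ and $V=N\gamma/2$. Both $b$ and $b'$ are Lipschitz in $\psi$, so $b'\le b+O(x)$. Since $x$ is unaffected by $H_d'$, Eq. (20) follows. The $k=2$ lower bound therefore holds for all these targets, with constants depending on $N$.

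This bound is attained for products of $N/2$ dark pairs. We separate the pairs in frequency, as in Ref. [7], shifting pair $j$ and its drives by $j\nu$. All terms coupling different pairs then oscillate. As $\nu\to\infty$ they drop out of each order of the Dyson series by the Riemann–Lebesgue lemma. The pairs follow Eq. (1) independently, and the total error is at most $N/2$ times the two-qubit error.

These results are analytic statements about Eq. (1). They assume two-level qubits, no feedback, and a bath whose response is flat over the control frequencies. The two-qubit drives stay of order $|\Lambda|$ for $\chi=0$, but grow as the error decreases for $\chi\ne0$.

The asymptotic regime requires a small optimal $\theta$. The dispersive device of Ref. [2], with $|J|\gg\Gamma\sim\gamma$, does not meet this condition, and waveguides or strongly damped cavities are the natural setting. For $J=0$ and $\gamma/\Gamma=10^{-4}$, the leading-order error of pumping alone, $\theta^2+\gamma/(2p\Gamma\theta^2)$, has a minimum of about $2.4\%$. The leading terms of Eq. (13) give $0.9\%$ for reciprocal coupling and $0.3\%$ for unidirectional coupling.

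In conclusion, dissipative pumping followed by a weak out-of-phase pulse prepares the dark Bell state with an error of order $(\gamma/\Gamma)^{2/3}$, or $(\gamma/\Gamma)^{3/4}$ in a chiral channel. Without intrinsic noise, repeating the two steps gives errors of order $T^{-2}$ and $T^{-3}$. No local control improves any of these four exponents. The exact prefactors, and the optimal scaling for dark states that are not products of pairs, remain open.

---

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] S. Filipp, A. F. van Loo, M. Baur, L. Steffen, and A. Wallraff, arXiv:1107.2078.

[3] M. Zanner *et al.*, Nat. Phys. **18**, 538 (2022).

[4] A. Beige, D. Braun, B. Tregenna, and P. L. Knight, Phys. Rev. Lett. **85**, 1762 (2000).

[5] V. Paulisch, H. J. Kimble, and A. González-Tudela, New J. Phys. **18**, 043041 (2016).

[6] O. Rubies-Bigorda, S. J. Masson, S. F. Yelin, and A. Asenjo-Garcia, arXiv:2410.03325.

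[7] O. Rubies-Bigorda, S. F. Yelin, A. Asenjo-Garcia, and S. J. Masson, arXiv:2609.03040.

[8] K. Stannigel, P. Rabl, and P. Zoller, New J. Phys. **14**, 063014 (2012).

[9] H. Pichler, T. Ramos, A. J. Daley, and P. Zoller, Phys. Rev. A **91**, 042116 (2015).

[10] P. S. Shah, F. Yang, C. Joshi, and M. Mirhosseini, arXiv:2402.15701.

[11] A. Almanakly *et al.*, arXiv:2606.13375.

[12] K. H. Lim, W.-K. Mok, J.-B. You, J. F. Kong, and D. Aghamalyan, arXiv:2309.12705.

[13] A. Pocklington and A. A. Clerk, arXiv:2404.03625.

[14] M. J. Kastoryano, F. Reiter, and A. S. Sørensen, Phys. Rev. Lett. **106**, 090502 (2011).

[15] J. Alba, J. T. Hansen, J.-B. S. Béguin, and A. S. Sørensen, arXiv:2603.05701.

[16] A. R. R. Carvalho and J. J. Hope, Phys. Rev. A **76**, 010301(R) (2007).

[17] K. Venkataraman, P. Martinez-Azcona, M. Ljubotina, A. Parra-Rodriguez, and P. Rabl, arXiv:2610.16854.

[18] R. R. Puri and S. V. Lawande, Phys. Lett. A **72**, 200 (1979).

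[19] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).
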